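\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\sym}{\mathfrak{S}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\ula}{\underline{\lambda}}
\newcommand{\uga}{\underline{\gamma}}
\newcommand{\uw}{\underline{w}}
\newcommand{\ur}{\underline{r}}
\newcommand{\uchi}{\underline{\chi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
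\newtheorem{remark}[theorem]{Remark}

\title[Blocks of complex reflection groups]
{Cyclic Wreath Products and Perfect Isometries for Complex Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brunat and Gramain on perfect
isometries between $p$-blocks of $G(de,e,r)$ and $G(de,e,r')$ of equal
$p$-weight, where $p$ does not divide $de$. For non-zero weight, the theorem
needs a hypothesis on stabilizers which is used tacitly in the original proof.
We show that this hypothesis is both necessary and sufficient.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Brou\'e introduced \emph{perfect isometries} in \cite{Broue} to describe what a
derived equivalence between two blocks does to their characters. His Abelian
Defect Conjecture predicts one between any block with abelian defect groups and
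its Brauer correspondent. Within an infinite family of groups, a natural first
question is therefore which blocks are perfectly isometric to each other.

For symmetric groups, Enguehard \cite{Enguehard} proved that equality of the
\emph{$p$-weights} is enough. Brunat and Gramain extended this to $G(d,1,r)$ in
\cite[Theorem 5.4]{BG1}, and then to $G(de,e,r)$, with $p\nmid de$, in
\cite[Theorem 4.12]{BG2}. For the latter result, they compare three models of
the irreducible modules, compute the traces of intertwining operators, and
express their isometry as a sum of isometries from \cite{BG1}. Here we give a
proof which needs neither modules nor character values for $G(de,e,r)$, and
which does not assume the results of \cite{Enguehard} or \cite{BG1}. It rests
on two observations. First, a block of $G(de,e,r)$ of non-zero weight is obtained
by induction from a wreath product $Y\wr C$, where $Y$ is a product of symmetric
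groups and $C$ is cyclic. Second, perfect isometries pass from $Y$ to $Y\wr C$.

The statement in \cite{BG2} has to be amended. Its proof uses that the two
covering blocks, in $G(de,1,r)$ and $G(de,1,r')$, have the same stabilizer under
multiplication by the linear characters of the cyclic quotient of order $e$.
This does not follow from the equality of weights, and without it the conclusion
is false for the Weyl groups of types $D_{10}$ and $D_{11}$
(Example~\ref{ex:typeD}). We prove the theorem when the weight is zero or the
stabilizers agree (Theorem~\ref{thm:main}), and show that it fails in every other
case (Proposition~\ref{prop:converse}). Hence all the true cases of the original
statement are covered.

The methods have well-known antecedents. The lifting to wreath products is a
counterpart for characters of a construction of Marcus for derived equivalences
\cite{Marcus}; signed bijections for wreath products and tensor powers of virtual
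characters appear in the work of Rouquier \cite{Rouquier} and Evseev
\cite[\S2.3]{Evseev}. The induction step is classical Clifford theory, and
parallels the fact that the Fong--Reynolds correspondence is a perfect isometry
(see \cite[\S2]{Sambale}). Related Morita reductions for Hecke algebras are due
to Hu and Mathas \cite{HuMathas}.

Section~\ref{sec:perfect} contains the general tools: Brou\'e's criterion for
perfectness (\S\ref{sec:criterion}), a short proof of Enguehard's theorem
(\S\ref{sec:sym}), and the lifting to cyclic wreath products
(\S\ref{sec:wreath}). In Section~\ref{sec:blocks}, we recall the blocks of
$G(de,e,r)$ (\S\ref{sec:param}), reduce them to wreath products
(\S\ref{sec:reduction}) and deduce the main theorem (\S\ref{sec:main}). The
converse, on which nothing else depends, is proved in \S\ref{sec:converse}.

\section{Perfect isometries}
\label{sec:perfect}

Fix a prime $p$ and a splitting $p$-modular system for the groups considered,
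with valuation ring $\cR$ and field of fractions $K$. For a finite group $H$,
let $\CF(H)$ be the space of $K$-valued class functions, with its usual bilinear
form, and let $1_x$ be the indicator function of the class of $x\in H$. We regard
a union of $p$-blocks as a set of irreducible characters.

\subsection{A criterion}
\label{sec:criterion}

Let $\cB$ and $\cB'$ be unions of $p$-blocks of $H$ and $H'$. A \emph{signed
bijection} from $\cB$ to $\cB'$ is a linear map $I\colon\CF(H)\to\CF(H')$ which
kills the irreducible characters outside $\cB$, and satisfies
$I(\chi)=\e(\chi)\chi'$ on $\cB$, for some signs $\e(\chi)$ and some bijection
$\chi\mapsto\chi'$ from $\cB$ to $\cB'$. Its adjoint $I^*$ is the signed bijection
$\chi'\mapsto\e(\chi)\chi$.

\begin{definition}[\cite{Broue}]
\label{def:perfect}
Put $\widehat I(x,x')=\sum_{\chi\in\cB}\chi(x^{-1})I(\chi)(x')$. The signed
bijection $I$ is a \emph{perfect isometry} if, for all $x\in H$ and $x'\in H'$,
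\begin{enumerate}[(1)]
\item $\widehat I(x,x')\in|C_H(x)|_p\cR\cap|C_{H'}(x')|_p\cR$, and
\item $\widehat I(x,x')=0$ when exactly one of $x$ and $x'$ is $p$-regular.
\end{enumerate}
\end{definition}

Call a class function \emph{integral} if its values lie in $\cR$, and
\emph{regular} if it vanishes on $p$-singular elements. Call a linear map
$\CF(H)\to\CF(H')$ \emph{admissible} if it preserves each of these two
properties. The following reformulation is due to Brou\'e \cite{Broue}.

\begin{lemma}
\label{lem:criterion}
A signed bijection $I$ is a perfect isometry if and only if $I$ and $I^*$ are
admissible.
\end{lemma}

\begin{proof}
Admissibility can be tested on indicator functions, and
\[
I(1_x)(x')=\frac{\widehat I(x,x')}{|C_H(x)|},\qquad
I^*(1_{x'})(x)=\frac{\widehat I(x^{-1},x'^{-1})}{|C_{H'}(x')|}.\qedhere
\]
\end{proof}

Composites of admissible maps are admissible, and so are tensor products, because
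$1_{(x,y)}=1_x\otimes1_y$. Thus perfect isometries can be composed, inverted, and
tensored over direct products. We also use two standard facts.
\begin{enumerate}[(a)]
\item The projection $\pr_{\cB}$ onto the span of $\cB$ is admissible. Indeed,
block idempotents lie in $\cR H$, and
$\sum_{\chi\in\cB}\chi(x^{-1})\chi(y)=0$ for $p$-regular $x$ and $p$-singular $y$
\cite[Corollary 3.7]{Navarro}.
\item If a virtual character $\nu$ of $H$ is regular, then
$\nu(x)\in|C_H(x)|_p\cR$ for all $x\in H$
\cite[Corollary 2.17 and Lemma 2.21]{Navarro}.
\end{enumerate}
Characters of defect $0$ are regular, so (b) shows that any two blocks of defect
$0$ are perfectly isometric.

\subsection{Symmetric groups}
\label{sec:sym}

We recall the following from \cite[\S2.7 and \S6.1]{JK} and \cite[\S2]{MO}. A
partition $\la$ is determined by its $p$-core and its $p$-quotient. The latter
can be any $p$-tuple of partitions, and its total size is the $p$-weight of
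$\la$. Two characters $\chi_\la$ and $\chi_\mu$ of $\sym_m$ are in the same
$p$-block exactly when $\la$ and $\mu$ have the same $p$-core. Removing a
$pk$-hook from $\la$ amounts to removing a $k$-hook from a component of the
quotient, and does not change the core. If $\mu$ is the resulting partition, and
$h$ and $\bar h$ are the leg lengths of these two hooks, then
\begin{equation}
\label{eq:sign}
(-1)^h=\delta(\la)\delta(\mu)(-1)^{\bar h},
\end{equation}
where $\delta(\la)=\pm1$ denotes the $p$-sign of $\la$.

\begin{theorem}[Enguehard]
\label{thm:sym}
Two $p$-blocks of symmetric groups with the same $p$-weight are perfectly
isometric.
\end{theorem}

As in \cite{Enguehard} and \cite{BG1}, the proof uses the Murnaghan--Nakayama
rule. Its last step is an argument of Kiyota (see \cite[\S2]{Sambale}).

\begin{proof}
Let $\ga$ and $\ga'$ be the two cores. Define an endomorphism $I$ of
$\bigoplus_{m\geq0}\CF(\sym_m)$ as follows. If $\la$ has core $\ga$, set
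$I(\delta(\la)\chi_\la)=\delta(\la')\chi_{\la'}$, where $\la'$ has core $\ga'$ and
the same quotient as $\la$. Otherwise, set $I(\chi_\la)=0$. Exchanging $\ga$ and
$\ga'$ replaces $I$ by $I^*$, so it suffices to show that $I$ is admissible.

For $k\geq1$ and $f\in\CF(\sym_m)$, define $D_kf\in\CF(\sym_{m-pk})$ by
$(D_kf)(x)=f(x\sigma)$, where $\sigma$ is a $pk$-cycle on the remaining letters
(and $D_kf=0$ if $m<pk$). By the Murnaghan--Nakayama rule and \eqref{eq:sign},
\[
D_k\bigl(\delta(\la)\chi_\la\bigr)=\sum_\mu(-1)^{\bar h}\,\delta(\mu)\chi_\mu,
\]
the sum being over the removals of a $k$-hook from the quotient of $\la$. The
coefficients depend only on quotients, so $ID_k=D_kI$. Now $f$ is regular if and
only if $D_kf=0$ for all $k$. Hence $I$, and likewise $I^*$, preserves regularity.

Let $f$ be integral. By stripping off the cycles of length divisible by $p$, we
can write any value of $If$ as $(Ig)(y)$, where $y$ is $p$-regular and
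$g=D_{k_1}\cdots D_{k_s}f$ is integral. The function $\sum_\la\chi_\la(y)\chi_\la$
is a multiple of $1_y$ and has integer coefficients, so its image $\nu$ under
$I^*$ is a regular virtual character. Summing over class representatives $x$, we
obtain from (b) that
\[
(Ig)(y)=\langle g,\nu\rangle=\sum_x g(x)\,\frac{\nu(x^{-1})}{|C(x)|}\in\cR.\qedhere
\]
\end{proof}

\subsection{Cyclic wreath products}
\label{sec:wreath}

Let $Y$ be a finite group, let $C$ be a cyclic group of order prime to $p$, and
form $Y\wr C=Y^C\rtimes C$ using the regular action of $C$. For $c\in C$, let
$O_c=C/\langle c\rangle$ be the set of cycles of $c$. An element $(y;c)$ has one
cycle product $y_o\in Y$ for each $o\in O_c$, defined up to conjugacy. The cycle
products classify the $Y^C$-classes in the coset $Y^Cc$
(see \cite[\S4.2]{JK}), and conjugation by $C$ permutes them by translation on
$O_c$. Writing $f(y;c)=f_c\bigl((y_o)_{o\in O_c}\bigr)$ therefore gives an
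identification
\begin{equation}
\label{eq:CF}
\CF(Y\wr C)=\bigoplus_{c\in C}\bigl(\CF(Y)^{\otimes O_c}\bigr)^C,
\qquad f=(f_c)_{c\in C}.
\end{equation}
Clearly $f$ is integral if and only if every $f_c$ is. The same holds for
regularity: the order $s$ of $c$ is prime to $p$, and the coordinates of
$(y;c)^s\in Y^C$ are conjugate to the cycle products. Consequently, any admissible
map $L\colon\CF(Y)\to\CF(Y')$ yields an admissible map
\[
L^\wr\colon\CF(Y\wr C)\to\CF(Y'\wr C),\qquad (L^\wr f)_c=L^{\otimes O_c}(f_c).
\]

Let $\uchi=(\chi_g)_{g\in C}$ be a family in $\Irr(Y)$, let $S$ be its stabilizer
under translation by $C$, and let $\omega\in\Irr(S)$. Letting $S$ permute the
tensor factors extends $\bigotimes_g\chi_g$ to $Y^C\rtimes S$. The value of this
extension at $(y;c)$ is $\prod_{o\in O_c}\chi_o(y_o)$, where $\chi_o=\chi_g$ for
any $g\in o$ \cite[Lemma 4.3.9]{JK}. Multiplying by $\omega$ and inducing to
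$Y\wr C$, we get the character $\psi_{\uchi,\omega}$ with components
\begin{equation}
\label{eq:psi}
(\psi_{\uchi,\omega})_c=
\begin{cases}
\displaystyle\omega(c)\sum_{g\in C/S}\ \bigotimes_{o\in O_c}\chi_{go}
&\text{if }c\in S,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
By Clifford theory, this parametrizes $\Irr(Y\wr C)$ by the pairs
$(\uchi,\omega)$, with $\uchi$ taken up to translation. For a block $\beta$ of
$Y$, let $\beta\wr C$ be the set of those $\psi_{\uchi,\omega}$ with every
$\chi_g$ in $\beta$. It is the union of the blocks covering the block
$\beta^{\otimes C}$ of $Y^C$.

\begin{proposition}
\label{prop:wreath}
If $I$ is a perfect isometry from a block $\beta$ of $Y$ to a block $\beta'$ of
$Y'$, then $I^\wr$ is a perfect isometry from $\beta\wr C$ to $\beta'\wr C$.
\end{proposition}

\begin{proof}
Write $I(\chi)=\e(\chi)\chi'$ for $\chi\in\beta$. By \eqref{eq:psi}, $I^\wr$ kills
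the irreducible characters outside $\beta\wr C$. Take
$\psi_{\uchi,\omega}\in\beta\wr C$. The family $\uchi'=(\chi'_g)$ also has
stabilizer $S$. Set $\eta=\prod_{g\in C/S}\e(\chi_g)$. For $c\in S$, each coset of
$S$ consists of $|S:\langle c\rangle|$ cycles of $c$, so that
\[
(I^\wr\psi_{\uchi,\omega})_c=\eta^{|S:\langle c\rangle|}\,(\psi_{\uchi',\omega})_c .
\]
The function $\tau(c)=\eta^{|S|-|S:\langle c\rangle|}$ is a linear character of
$S$: it is trivial if $\eta=1$, and is the signature of the regular action of $S$
if $\eta=-1$. Hence
\[
I^\wr\psi_{\uchi,\omega}=\eta^{|S|}\,\psi_{\uchi',\tau\omega},
\]
and $I^\wr$ is a signed bijection from $\beta\wr C$ to $\beta'\wr C$. The same
calculation for $I^*$ produces the same $\eta$ and $\tau$, and $\tau^2=1$, so
$(I^\wr)^*=(I^*)^\wr$. Both maps are admissible, and Lemma~\ref{lem:criterion}
applies.
\end{proof}

\section{Blocks of $G(de,e,r)$}
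\label{sec:blocks}

From now on, $d$, $e$ and $r$ are positive integers with $p\nmid de$, and $\cU_m$
is the group of $m$th roots of unity. Put $U=\cU_{de}^r$ and
$G=G(de,1,r)=U\rtimes\sym_r$, and define a linear character of $G$ by
$\pi(z\sigma)=z_1\cdots z_r$. Then
\[
N=G(de,e,r)=A\rtimes\sym_r,\qquad\text{where }A=\{z\in U\mid\pi(z)\in\cU_d\}.
\]
Let $\Gamma=d\Z/de\Z$, a cyclic group of order $e$. The characters of
$G/N\cong U/A$ are the $\pi^k$ with $k\in\Gamma$.

\subsection{Characters and blocks}
\label{sec:param}

Let $\ula=(\la^{(i)})_{i\in\Z/de\Z}$ be a multipartition of $r$, and put
$r_i=|\la^{(i)}|$. We let $\sym_r$ act on, and index the coordinates of $U$ by,
\[
\Omega=\{(i,j)\mid i\in\Z/de\Z,\ 1\leq j\leq r_i\}.
\]
The linear character $\alpha(z)=\prod_{(i,j)\in\Omega}z_{(i,j)}^{\,i}$ of $U$ has
stabilizer $\sym_{\ur}=\prod_i\sym_{r_i}$ in $\sym_r$. Write
$\chi_{\ula}=\bigotimes_i\chi_{\la^{(i)}}\in\Irr(\sym_{\ur})$. The irreducible
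characters of $G$ are the
\[
\widetilde\chi_{\ula}=\Ind_{U\sym_{\ur}}^G(\alpha\chi_{\ula})
\]
(see \cite[\S4.3]{JK}), and multiplication by $\pi^k$ shifts the components of
$\ula$ by $k$. By a theorem of Osima \cite[Theorem 1]{Osima}, a $p$-block $B$ of
$G$ consists of all the $\widetilde\chi_{\ula}$ for which each $\la^{(i)}$ has a
prescribed $p$-core $\ga^{(i)}$ and a prescribed $p$-weight $w_i$. The tuples
$\uga$ and $\uw$ are the \emph{$p$-core} and \emph{$p$-weight} of $B$. The
stabilizer of $B$ in $\Gamma$ is thus
\[
C_B=\{k\in\Gamma\mid\ga^{(i+k)}=\ga^{(i)}\text{ and }w_{i+k}=w_i
\text{ for all }i\}.
\]

The next lemma is also in \cite[\S4.2]{BG2}.

\begin{lemma}
\label{lem:cover}
If $\uw=0$, the blocks of $N$ covered by $B$ have defect $0$. If $\uw\neq0$, then
$B$ covers only one block of $N$.
\end{lemma}

\begin{proof}
If $\uw=0$, then $B=\{\widetilde\chi_{\uga}\}$ has defect $0$, and the claim
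follows because $|G:N|$ is prime to $p$. Suppose $w_i\neq0$. At least two
partitions have core $\ga^{(i)}$ and weight $w_i$, so we can choose
$\widetilde\chi_{\ula}\in B$ with $\la^{(i+k)}\neq\la^{(i)}$ for all non-zero
$k\in C_B$. Its stabilizer in $\Gamma$ lies in $C_B$, hence is trivial. So
$\Res_N^G\widetilde\chi_{\ula}$ is irreducible, and its block is $G$-stable. As the
blocks covered by $B$ are $G$-conjugate \cite[Corollary 9.3]{Navarro}, there is no
other.
\end{proof}

\subsection{Reduction to a wreath product}
\label{sec:reduction}

Fix $B$ and write $C=C_B$ and $q=|C|$. The integers $r_i=|\ga^{(i)}|+pw_i$, and so
$\Omega$ and $\alpha$, depend only on $B$. The characters $\chi_{\ula}$ with
$\widetilde\chi_{\ula}\in B$ form a block $B_0$ of $\sym_{\ur}$. Put
\[
Y=\prod_{0\leq i<de/q}\sym_{r_i},
\]
and let $\beta$ be the block of $Y$ with cores $\ga^{(i)}$, $0\leq i<de/q$. We
embed $C$ in $\sym_r$ by letting $k$ act as $(i,j)\mapsto(i+k,j)$. Then
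$\sym_{\ur}=Y^C$, $B_0=\beta^{\otimes C}$, and
\[
T=\sym_{\ur}\rtimes C=Y\wr C.
\]

\begin{proposition}
\label{prop:reduction}
There is a perfect isometry from $\beta\wr C$ to the union of the blocks of $N$
covered by $B$.
\end{proposition}

\begin{proof}
Let $\theta$ be the restriction of $\alpha$ to $A$, and $W$ its stabilizer in
$\sym_r$. A permutation lies in $W$ if and only if it multiplies $\alpha$ by the
restriction of some $\pi^k$ with $k\in\Gamma$, that is, if and only if it adds
one fixed element of $\Gamma$ to the first coordinate of every point of $\Omega$.
Such a permutation normalizes $\sym_{\ur}$, shifting its factors by that element,
and it fixes $B_0$ exactly when that element lies in $C$. So $T$ is the stabilizer
of $B_0$ in $W$. For $f\in\CF(T)$, define
\[
\Phi(f)=\Ind_{AT}^N(\theta f),\qquad\text{where }
(\theta f)(at)=\theta(a)f(t)\quad(a\in A,\ t\in T).
\]

The inertia group in $W$ of any character of $B_0$ lies in $T$, and
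$W$-conjugate characters of $B_0$ are $T$-conjugate. By the Clifford
correspondence, $\Ind_T^W$ therefore maps $\beta\wr C$ injectively into $\Irr(W)$.
By the method of little groups \cite[\S8.2]{Serre}, the map
$\varphi\mapsto\Ind_{AW}^N(\theta\varphi)$ sends $\Irr(W)$ injectively into
$\Irr(N)$. Composing, we see that $\Phi$ maps $\beta\wr C$ injectively into
$\Irr(N)$. Since $G=UN$, Mackey's formula gives
\[
\Res_N^G\widetilde\chi_{\ula}=\Ind_{A\sym_{\ur}}^N(\theta\chi_{\ula})
=\Phi\bigl(\Ind_{\sym_{\ur}}^T\chi_{\ula}\bigr)
\qquad(\chi_{\ula}\in B_0).
\]
Hence $\Phi(\beta\wr C)$ is the set of irreducible characters of $N$ lying under
a character of $B$. This is the union of the blocks covered by $B$
\cite[Chapter 9]{Navarro}.

By Frobenius reciprocity, the adjoint of $\Phi$ is given by
\[
\Phi^*(g)(t)=\frac1{|A|}\sum_{a\in A}\theta(a)^{-1}g(at).
\]
As $A$ is a normal $p'$-subgroup, $|A|$ is invertible in $\cR$, and $at$ is
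$p$-regular if and only if $t$ is. Moreover, induction is admissible, since each
value of an induced function at $x$ is a sum of values at conjugates of $x$. Thus
$\Phi$ and $\Phi^*$ are admissible. By (a), so are the signed bijection
$\Phi\circ\pr_{\beta\wr C}$ and its adjoint $\pr_{\beta\wr C}\circ\Phi^*$, and we
conclude by Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{The main theorem}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $d$, $e$, $r$, $r'$ be positive integers and $p$ a prime not dividing $de$.
Let $b$ and $b'$ be $p$-blocks of $G(de,e,r)$ and $G(de,e,r')$, covered by
$p$-blocks $B$ of $G(de,1,r)$ and $B'$ of $G(de,1,r')$ with the same $p$-weight
$\uw$. If $\uw=0$ or $C_B=C_{B'}$, then $b$ and $b'$ are perfectly isometric.
\end{theorem}

\begin{proof}
If $\uw=0$, both blocks have defect $0$ by Lemma~\ref{lem:cover}, and there is
nothing more to prove. Otherwise, put $C=C_B=C_{B'}$, and attach $\beta$ to $B$
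and $\beta'$ to $B'$ as in \S\ref{sec:reduction}. Each is a product of $de/|C|$
blocks of symmetric groups, with weights $w_0,\ldots,w_{de/|C|-1}$, so $\beta$ and
$\beta'$ are perfectly isometric by Theorem~\ref{thm:sym}. We obtain perfect
isometries
\[
b\longleftarrow\beta\wr C\longrightarrow\beta'\wr C\longrightarrow b',
\]
the middle one from Proposition~\ref{prop:wreath}, and the outer ones from
Proposition~\ref{prop:reduction} and Lemma~\ref{lem:cover}.
\end{proof}

\subsection{The hypothesis on stabilizers}
\label{sec:converse}

\begin{remark}
In \cite[\S4.3]{BG2}, it is asserted that the bijection from $B$ to $B'$ which
preserves $p$-quotients also preserves the order of the stabilizer in $\Gamma$ of
each character. This is equivalent to $C_B=C_{B'}$. Indeed, the stabilizer of
$\widetilde\chi_{\ula}$ consists of the elements of $C_B$ which fix the tuple of
$p$-quotients, and it is all of $C_B$ for a suitable $\ula$.
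\end{remark}

\begin{example}
\label{ex:typeD}
Take $p=5$, $d=1$, $e=2$ and $\uw=(1,1)$. Let $B$ have core
$(\emptyset,\emptyset)$ and $B'$ have core $((1),\emptyset)$, so that $r=10$ and
$r'=11$. Each of $B$ and $B'$ has $25$ characters. On restriction to
$G(2,2,10)$, five characters of $B$ split in two, and the other twenty are
identified in pairs, so $b$ has $20$ characters. The characters of $B'$ restrict
to distinct irreducible characters of $G(2,2,11)$, so $b'$ has $25$. Thus $b$ and
$b'$ are not even isometric.
\end{example}

\begin{proposition}
\label{prop:converse}
In the setting of Theorem~\ref{thm:main}, if $\uw\neq0$ and $C_B\neq C_{B'}$, then
$b$ and $b'$ are not perfectly isometric.
\end{proposition}

\begin{proof}
Attach to a block two numbers: the dimension $\kappa$ of its span, and the
dimension $\ell$ of the subspace of regular functions in its span. By
Lemma~\ref{lem:criterion}, perfect isometries preserve both. Denote their values
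on a block of weight $w$ of a symmetric group by $\kappa(w)$ and $\ell(w)$.
Counting $p$-quotients gives $\kappa(0)=1$, $\kappa(1)=p$, and $\kappa(w)\geq5$
for $w\geq2$. Also $\ell(0)=1$ and $\ell(1)=p-1$, since in weight $1$ the regular
functions form the kernel of $D_1$, which has rank $1$.

Let $C=C_B$ and $q=|C|$, and let $V$ be the span of $\beta$. In \eqref{eq:CF}, the
span of $\beta\wr C$ is $\bigoplus_c(V^{\otimes O_c})^C$, and its regular part is
obtained by replacing $V$ with its regular part. An element $c'\in C$ has trace
$(\dim V)^{|C:\langle c,c'\rangle|}$ on $V^{\otimes O_c}$. By
Proposition~\ref{prop:reduction}, the two invariants of $b$ are therefore
$F_q\bigl(\prod_i\kappa(w_i)\bigr)$ and $F_q\bigl(\prod_i\ell(w_i)\bigr)$, where
$i$ runs over $\Z/de\Z$ and
\[
F_q(t)=\frac1q\sum_{c,c'\in\Z/q\Z}t^{1/|\langle c,c'\rangle|}.
\]
The same holds for $b'$, with $q'=|C_{B'}|$ in place of $q$.

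Since $\Gamma$ is cyclic, $q\neq q'$, say $q<q'$. Let
$M=\operatorname{lcm}(q,q')$, so that $M\geq2$ and $p\nmid M$. The weight $\uw$ is
invariant under the subgroup of $\Gamma$ of order $M$. So the two products above
are $x^M$ and $y^M$, where $x\geq2$ and $y$ are the corresponding products over
$0\leq i<de/M$. Suppose that $F_q$ and $F_{q'}$ agree at both $x^M$ and $y^M$. Then
\[
\frac{x^M}q\leq F_q(x^M)=F_{q'}(x^M)\leq\frac{x^M+(q'^2-1)\,x^{M/2}}{q'}.
\]
As $q'-q\geq\gcd(q,q')=qq'/M$, this yields
\begin{equation}
\label{eq:bound}
x^{M/2}\leq M\Bigl(q'-\frac1{q'}\Bigr)\leq M^2-1.
\end{equation}
But $5^{M/2}>M^2-1$ for all $M\geq2$, so $x\leq4$. Hence every $w_i$ is $0$ or
$1$, and $p$ is $2$ or $3$.

If $p=2$, then $y=1$ and $q=F_q(1)=F_{q'}(1)=q'$, a contradiction. If $p=3$, then
$x=3$ and $y=2$, and \eqref{eq:bound} leaves $M\in\{2,4,5,7\}$. For $M$ prime, we
have $(q,q')=(1,M)$, and the equation $F_1(s^M)=F_M(s^M)$ reads $s^{M-1}=M+1$,
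which cannot hold for both $s=2$ and $s=3$. For $M=4$, the values $F_1(81)=81$,
$F_2(81)=54$ and $F_4(81)=36$ are distinct. This is again a contradiction.
\end{proof}

\end{document}
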